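\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\fA}{\mathfrak A_2^\alpha}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fT}{\mathfrak T}
\newcommand{\bfR}{\mathbf R}
\newcommand{\bfK}{\mathbf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Deep}{M_{\mathrm{deep}}}
\newcommand{\supp}{\operatorname{supp}}
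\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title[Energy reversal on a $C^{1,\mathrm{Dini}}$ curve]
{A short proof of the two-weight $T1$ theorem for fractional Riesz
transforms on a $C^{1,\mathrm{Dini}}$ curve}

\subjclass[2020]{Primary 42B20; Secondary 42B25}
\keywords{fractional Riesz transforms, two-weight inequalities,
$T1$ theorem, $C^{1,\mathrm{Dini}}$ curves, energy reversal}

\begin{document}
\raggedbottom
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $0\leq\alpha<n$, and let one of two locally finite measures $\sigma$
and $\omega$ on $\R^n$ be carried by a compact regular
$C^{1,\mathrm{Dini}}$ curve. Li, Shen, Sawyer and Wick showed that
Muckenhoupt and testing conditions characterize the boundedness of the
$\alpha$-fractional Riesz vector from $L^2(\sigma)$ to $L^2(\omega)$,
with common point masses allowed. We give a short proof of their theorem.
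Like theirs, it verifies the energy hypotheses of the general $T1$ theorem
of Sawyer, Shen and Uriarte-Tuero, but the curve is neither straightened
nor cut into arcs. Both energy conditions come from one pointwise
reversal inequality, whose error term is controlled by averages over
annuli. The proof also shows that it is enough to test on axis-parallel
cubes, and that the punctured Muckenhoupt conditions can be omitted.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Let $\sigma$ and $\omega$ be locally finite positive Borel measures on
$\R^n$. A two-weight $T1$ theorem for a singular integral $T$ says that
the inequality $\|T(f\sigma)\|_{L^2(\omega)}\leq C\|f\|_{L^2(\sigma)}$
follows from a Muckenhoupt condition, once it and its dual have been
checked on indicators of cubes.

For positive operators, criteria of this kind go back to Sawyer
\cite{SawyerMaximal,SawyerFractional}. For the Hilbert transform, the
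criterion was conjectured by Nazarov, Treil and Volberg (see \cite{NTV})
and proved by Lacey, Sawyer, Shen and Uriarte-Tuero \cite{DukeI} and Lacey
\cite{DukeII}. Hyt\"onen \cite{Hytonen} extended it to measures with
common point masses. These proofs pass through the energy conditions of
\cite{HilbertEnergy}, which on the line are consequences of the
Muckenhoupt and testing conditions.

In $\R^n$, Sawyer, Shen and Uriarte-Tuero \cite{Dispersed,GoodLambda}
proved a $T1$ theorem in which the energy conditions are additional
hypotheses. For the Riesz transforms, the reversal inequality that
produces these conditions on the line is false in general
\cite{FailureEnergy}. It can be recovered in part when one measure is
one-dimensional. This was done for a line in \cite{LinePaper}, for the
Cauchy transform and a line or circle in \cite{Cauchy}, and for a
$C^{1,\delta}$ curve in \cite{CurvePaper}. Recently Li, Shen, Sawyer and
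Wick \cite[Theorem~1.3]{Dini} reached $C^{1,\mathrm{Dini}}$ curves. Their
theorem is the starting point of the compactness results in
\cite{Compact}.

The proofs in \cite{CurvePaper} and \cite{Dini} cut the curve into small
graphs and map each graph to a line. Mapping changes the kernel, the
truncations and the cubes, so all the constants must be compared in two
coordinate systems. Cutting changes one of the measures, so testing must
be proved again for each piece. That step uses transverse quasicubes and
weighted Hardy inequalities, and it is the reason for testing on rotated
cubes. We show that both operations can be avoided: the energy conditions
can be proved directly for the given kernel, measures and cubes.

We turn to the statement. Put $s=n-\alpha>0$. Up to a normalizing
constant, the fractional Riesz vector $\bfR=\bfR^{\alpha,n}$ is
\[
 \bfR\nu(x)=\int\bfK(y-x)\,d\nu(y),
 \qquad
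 \bfK(w)=\frac{w}{|w|^{s+1}}.
\]
As in \cite{Dini,GoodLambda}, we use the tangent-line truncations
$\bfR_{\delta,R}$, $0<\delta<R$. Their kernels vanish at $w=0$ and equal
$\rho(|w|)w/|w|$ elsewhere. Here $\rho(t)=t^{-s}$ on $[\delta,R]$, and
on either side of this interval $\rho$ is the positive part of the tangent
line to $t^{-s}$ at the adjacent endpoint. Let $\fN$ and
$\fT(\sigma,\omega)$ be the best constants in
\[
 \|\bfR_{\delta,R}(f\sigma)\|_{L^2(\omega)}\leq\fN\|f\|_{L^2(\sigma)},
 \qquad
 \int_Q|\bfR_{\delta,R}(\one_Q\sigma)|^2\,d\omega
 \leq\fT(\sigma,\omega)^2\sigma(Q),
\]
taken over all $f$, all cubes $Q$ and all truncations. Since $\bfK$ is
odd, the dual testing constant is $\fT(\omega,\sigma)$. A cube $Q$, with
center $c_Q$ and side length $\ell(Q)$, is always half-open and
axis-parallel. A \emph{rotated cube} is the image of a cube under an
orthogonal map.

Let $\fP$ be the set of common point masses, and write
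$\omega(Q,\fP)=\omega(Q)-\sup_{p\in Q\cap\fP}\omega(\{p\})$, an empty
supremum being zero. The one-tailed constant with holes and the punctured
constant are
\[
 \cA_2^\alpha(\sigma,\omega)
 =\sup_Q\,\omega(Q)\int_{Q^c}\frac{d\sigma(y)}{(\ell(Q)+|y-c_Q|)^{2s}},
 \qquad
 A_2^{\alpha,\mathrm{punct}}(\sigma,\omega)
 =\sup_Q\frac{\sigma(Q)\,\omega(Q,\fP)}{\ell(Q)^{2s}}.
\]
We denote by $\fA$ the sum of these two constants and the two obtained by
exchanging $\sigma$ and $\omega$.

\begin{definition}\label{def:curve}
Let $X$ be a compact interval or a circle $\R/L\mathbb Z$, with its usual
distance $d_X$. A \emph{regular $C^{1,\mathrm{Dini}}$ curve} is the image
$\Gamma$ of an injective $C^1$ map $\Phi:X\to\R^n$ such that $|\Phi'|=1$
and
\[
 \int_0^1\vartheta(t)\,\frac{dt}{t}<\infty,
 \qquad
 \vartheta(t):=\sup\{|\Phi'(u)-\Phi'(v)|:d_X(u,v)\leq t\}.
\]
\end{definition}

The curve will enter only through the following numbers. For
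$z\in\Gamma$, let $\Pi_z$ be the orthogonal projection onto the normal
space of $\Gamma$ at $z$, and put
\begin{equation}\label{eq:theta}
 \theta_k=2^{-k}\sup\bigl\{|\Pi_z(z'-z)|:
 z,z'\in\Gamma,\ |z'-z|\leq2^{k+1}\bigr\},
 \qquad
 \Lambda=\sum_{k\in\mathbb Z}\theta_k.
\end{equation}
The sum $\Lambda$ is finite by Lemma~\ref{lem:flat}.

\begin{theorem}\label{thm:main}
Let $0\leq\alpha<n$, and let $\sigma,\omega$ be locally finite positive
Borel measures on $\R^n$, at least one of which is supported on a regular
$C^{1,\mathrm{Dini}}$ curve $\Gamma$. Common point masses are allowed.
Then $\fN$ is finite exactly when the four Muckenhoupt constants and the
two testing constants are finite. More precisely, with $C=C(n,\alpha)$,
\begin{align}
 \fN&\leq C\Bigl((1+\Lambda)\sqrt{\fA}
   +\fT(\sigma,\omega)+\fT(\omega,\sigma)\Bigr),\label{eq:upper}\\
 \fN&\geq C^{-1}\Bigl(\sqrt{\fA}
   +\fT(\sigma,\omega)+\fT(\omega,\sigma)\Bigr).\label{eq:lower}
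\end{align}
Both inequalities remain true if any of the six constants are computed
over all rotated cubes.
\end{theorem}

With rotated cubes this is \cite[Theorem~1.3]{Dini}. We use one result
without proof, the general theorem of \cite{GoodLambda}, stated below as
Theorem~\ref{thm:SSU}. It concerns arbitrary measures, it assumes the
energy conditions, and it is also the last step of the proof in
\cite{Dini}. No result about lines or curves is quoted.

\medskip
\noindent
\textit{Main points of the proof.}
There are three ingredients.

\smallskip
\noindent
\textit{1. Reversal with an error term.}
Up to the factor $|w|^{-s-1}$, the derivative $D\bfK(w)$ is an invertible
matrix that depends only on the line spanned by $w$. We freeze this line
at the tangent to $\Gamma$ at the point nearest to $x$. The result is an
energy reversal at $x$ for every distant positive measure, with an error
proportional to the angle between $y-x$ and that tangent. The angle need
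not be small, so no slope condition appears and there is no reason to cut
the curve.

\smallskip
\noindent
\textit{2. The forward error.}
If $x\in\Gamma$ and $|y-x|\approx2^k$, the angle is at most a multiple of
$\theta_k+2^{-k}\dist(y,\Gamma)$. The first term is summable in $k$. The
second is square summable over the relevant $k$ for each fixed $y$. An
$L^2$ bound for a single annulus then controls both.

\smallskip
\noindent
\textit{3. The backward error.}
If $y$ runs over $\Gamma$, the normal component of $y-x$ is a constant
vector, up to a term of size $2^k\theta_k$. A constant vector produces no
cancellation, so the error is dominated by the Riesz transform itself and
a summable remainder.

\smallskip
Several ideas are borrowed. Deriving energy from testing by a reversal
inequality, and filling the hole with a Muckenhoupt condition, is the
scheme of \cite{HilbertEnergy,LinePaper,CurvePaper}. For a line, the
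absence of cancellation in the normal component is the ``weak reversal''
of \cite{LinePaper}; see also \cite{Cauchy}. The full derivative of the
Riesz kernel was used for energy reversal, under other hypotheses on the
measures, in \cite{LaceyWick,Dispersed}. The annular estimate appears in
\cite{Dispersed}, and its use to sum Dini errors comes from
\cite[Section~3]{Dini}. What we add is the angular error term and its two
estimates. They replace the change of variables, the transfer of energy,
the end--side decomposition and the localization in
\cite[Sections~3--6]{Dini}.

Section~\ref{sec:annuli} collects the estimates for the curve and for
annuli. Section~\ref{sec:energy} recalls the energy conditions and the
general theorem. The three ingredients above are in
Section~\ref{sec:reversal}, and Section~\ref{sec:proof} completes the
proof. Throughout, $c$ and $C$ are positive constants depending only on
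$n$ and $\alpha$, and $(\mu,\lambda)$ stands for either $(\sigma,\omega)$
or $(\omega,\sigma)$.

\section{Dini and annular estimates}\label{sec:annuli}

\begin{lemma}\label{lem:flat}
The chord-arc constant
$\kappa=\sup_{u\neq v}d_X(u,v)/|\Phi(u)-\Phi(v)|$ is finite, and
\[
 \Lambda\leq8\kappa\Bigl(\int_0^1\vartheta(t)\,\frac{dt}{t}
 +\diam\Gamma\Bigr).
\]
\end{lemma}

\begin{proof}
Let $t=d_X(u,v)$. On a circle, choose representatives with $|v-u|=t$.
Integrating $\Phi'$ gives
\begin{equation}\label{eq:Taylor-curve}
 |\Phi(v)-\Phi(u)-(v-u)\Phi'(u)|\leq t\,\vartheta(t).
\end{equation}
Hence $|\Phi(v)-\Phi(u)|\geq t/2$ for small $t$. For the other pairs,
$|\Phi(v)-\Phi(u)|$ is bounded below by compactness and injectivity. Thus
$\kappa<\infty$. The projection $\Pi_{\Phi(u)}$ annihilates $\Phi'(u)$,
so \eqref{eq:Taylor-curve} also gives
$\theta_k\leq2\kappa\,\vartheta(\kappa2^{k+1})$. Sum this bound over the
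$k$ with $\kappa2^{k+2}\leq1$, using
$\vartheta(t)\log2\leq\int_t^{2t}\vartheta(u)\,du/u$. For the remaining
$k$, sum the trivial bound $\theta_k\leq2^{-k}\diam\Gamma$.
\end{proof}

For $k\in\mathbb Z$ and a positive measure $\nu$, put
\[
 \cM_k\nu(x)=2^{-ks}\,\nu\bigl(\{y:2^{k-1}<|y-x|\leq2^k\}\bigr).
\]
These averages are controlled by the separated part of the one-tailed
constant,
\begin{equation}\label{eq:S}
 S(\mu,\lambda):=\sup_Q\,\lambda(Q)
 \int_{|y-c_Q|\geq\diam Q}\frac{d\mu(y)}{|y-c_Q|^{2s}}
 \leq4^s\cA_2^\alpha(\mu,\lambda).
\end{equation}

\begin{lemma}\label{lem:annulus}
For $f\geq0$, $k\in\mathbb Z$ and $t>0$,
\begin{align}
 \int\cM_k(f\mu)^2\,d\lambda
 &\leq C\,S(\mu,\lambda)\int f^2\,d\mu,\label{eq:annulus}\\
 \int\Bigl(t^{-s}\int_{0<|y-x|\leq t}f(y)\,d\mu(y)\Bigr)^2d\lambda(x)
 &\leq C\,S(\mu,\lambda)\int f^2\,d\mu.\label{eq:ball}
\end{align}
\end{lemma}

\begin{proof}
Tile $\R^n$ by cubes $Q$ of diameter $2^{k-2}$. For $x\in Q$, the annulus
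in the definition of $\cM_k$ lies in
$E_Q=\{y:2^{k-2}\leq|y-c_Q|\leq2^{k+1}\}$, and
$\lambda(Q)\mu(E_Q)\leq C2^{2ks}S(\mu,\lambda)$. By Cauchy--Schwarz,
\[
 \int_Q\cM_k(f\mu)^2\,d\lambda
 \leq2^{-2ks}\lambda(Q)\mu(E_Q)\int_{E_Q}f^2\,d\mu
 \leq C\,S(\mu,\lambda)\int_{E_Q}f^2\,d\mu.
\]
Each point belongs to at most $C$ of the sets $E_Q$, which gives
\eqref{eq:annulus}. The expression in parentheses in \eqref{eq:ball} is
at most $\sum_{2^{k-1}<t}(2^k/t)^s\cM_k(f\mu)(x)$, and these coefficients
have sum at most $C$.
\end{proof}

The next lemma is not needed for sufficiency.

\begin{lemma}\label{lem:A2}
We have
$\cA_2^\alpha(\mu,\lambda)+A_2^{\alpha,\mathrm{punct}}(\mu,\lambda)
\leq C\,S(\mu,\lambda)$.
\end{lemma}

\begin{proof}
Let $Q$ be a cube, $Q'=2\sqrt n\,Q$, and $E\subset Q'$ a Borel set. With
$f=\one_E$ and $t=\diam Q'$, \eqref{eq:ball} gives
\[
 \int_Q\mu(E\setminus\{x\})^2\,d\lambda(x)
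 \leq C\,S(\mu,\lambda)\,\ell(Q)^{2s}\mu(E).
\]
The choice $E=Q'\setminus Q$ bounds the contribution of $Q'\setminus Q$
to $\cA_2^\alpha(\mu,\lambda)$. The contribution of $\R^n\setminus Q'$ is
at most $S(\mu,\lambda)$ by definition.

Now take $E=Q$. The set $Z=\{x\in Q:\mu(\{x\})>\mu(Q)/2\}$ has at most
one point, and the displayed inequality gives
$\mu(Q)\lambda(Q\setminus Z)\leq C\,S(\mu,\lambda)\ell(Q)^{2s}$. Either
$\lambda(Z)=0$ or $Z\subset\fP$. In both cases
$\lambda(Q,\fP)\leq\lambda(Q\setminus Z)$.
\end{proof}

\section{Strong energy and the general theorem}\label{sec:energy}

For a cube $J$, the Poisson integral and the variance are
\begin{gather*}
 P^\alpha(J,\nu)=\int\frac{\ell(J)}{(\ell(J)+|y-c_J|)^{s+1}}\,d\nu(y),\\
 V(J,\lambda)=\min_{p\in\R^n}\int_J|x-p|^2\,d\lambda(x)
 =\frac1{2\lambda(J)}\int_J\int_J|x-x'|^2\,d\lambda(x)\,d\lambda(x'),
\end{gather*}
with $V(J,\lambda)=0$ if $\lambda(J)=0$. The variance is written
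$\|\mathsf P_J^\lambda\mathbf x\|_{L^2(\lambda)}^2$ in \cite{GoodLambda}.

Fix goodness parameters $0<\varepsilon<1$ and $r\in\mathbb N$, and let
$\mathcal D$ be a dyadic grid. An \emph{alternate cube} is a cube made of
$2^n$ cubes of $\mathcal D$ of equal size. For a dyadic or alternate cube
$Q$, let $\Deep(Q)$ consist of the maximal $J\in\mathcal D$ such that
\[
 J\subset Q,\qquad\ell(J)\leq2^{-r}\ell(Q),\qquad
 \dist(J,\partial Q)\geq\tfrac12\ell(J)^\varepsilon\ell(Q)^{1-\varepsilon}.
\]
The \emph{strong energy constant} $\cE(\mu,\lambda)$ is the best constant
in
\begin{equation}\label{eq:energy}
 \sum_{J\in\cJ}\Bigl(\frac{P^\alpha(J,\one_I\mu)}{\ell(J)}\Bigr)^2
 V(J,\lambda)\leq\cE(\mu,\lambda)^2\mu(I),
\end{equation}
where $\mathcal D$ is any grid and $(I,\cJ)$ is of one of two types.
\begin{enumerate}
\item[(a)] $I\in\mathcal D$ and $\cJ=\bigcup_i\Deep(I_i)$, where the
$I_i\in\mathcal D$ are disjoint subcubes of $I$.
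\item[(b)] $I$ is an alternate cube made of $I_1,\dots,I_{2^n}$, and
$m\geq0$ is an integer. The family $\cJ$ consists of those
$J\in\bigcup_i\Deep(\pi^mI_i)$ that lie in some member of $\Deep(I)$.
Here $\pi^m$ denotes the $m$-th dyadic ancestor.
\end{enumerate}
In \cite{GoodLambda} the suprema for the two types are added, which
changes $\cE^2$ by a factor of at most $2$.

\begin{theorem}[Sawyer, Shen and Uriarte-Tuero]\label{thm:SSU}
Let $0\leq\alpha<n$. Fix $\varepsilon$ sufficiently small and then $r$
sufficiently large. For all locally finite positive Borel measures
$\sigma,\omega$ on $\R^n$, with or without common point masses,
\[
 \fN\leq C_{n,\alpha,\varepsilon,r}\Bigl(\sqrt{\fA}
 +\fT(\sigma,\omega)+\fT(\omega,\sigma)
 +\cE(\sigma,\omega)+\cE(\omega,\sigma)\Bigr).
\]
\end{theorem}

This is \cite[Theorem~2]{GoodLambda}, with the identity as the quasicube
map, applied to each component of $\bfR$. It does not matter whether the
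constants are defined with tangent-line or smooth truncations. Indeed,
the two truncated kernels differ by at most
$C\delta^{-s}\one_{\{0<|w|\leq\delta\}}+CR^{-s}\one_{\{0<|w|\leq CR\}}$,
and by \eqref{eq:ball} this kernel has operator norm at most
$C\sqrt{\fA}$.

Let $\gamma=\gamma(n,\alpha)\geq3$ be the constant in \eqref{eq:gamma}
below. We fix $\varepsilon$ and $r$, depending only on $n$ and $\alpha$,
so that Theorem~\ref{thm:SSU} applies and
$2^{r(1-\varepsilon)}\geq4\sqrt n\,\gamma$. We need just one property of
the families above. It is standard (see \cite{LinePaper}), and we recall
its proof.

\begin{lemma}\label{lem:overlap}
If $(I,\cJ)$ is of type \textup{(a)} or \textup{(b)}, then
$\sum_{J\in\cJ}\one_{\gamma J}\leq C\one_I$.
\end{lemma}

\begin{proof}
We first show that $\sum_{J\in\Deep(Q)}\one_{\gamma J}\leq C\one_Q$.
Rescale so that $\ell(Q)=1$. Let $J\in\Deep(Q)$, $t=\ell(J)$ and
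$z\in\gamma J$. The choice of $r$ gives
$\diam(\gamma J)\leq t^\varepsilon/4$, so $\gamma J\subset Q$ and
$\dist(z,\partial Q)\geq t^\varepsilon/4$. If $t<2^{-r}$, then by
maximality the parent of $J$, which lies in $\gamma J$, is within distance
$t^\varepsilon$ of $\partial Q$. Hence
$\dist(z,\partial Q)\leq2t^\varepsilon$. For a given $z$ there are
therefore at most $2+3/\varepsilon$ possible values of $t$, and at most
$(\gamma+1)^n$ cubes $J$ for each value.

Type (a) follows because the $I_i$ are disjoint. A family of type (b) is
contained in a union of $2^n$ families $\Deep(Q)$, and
$J\subset L\in\Deep(I)$ implies $\gamma J\subset\gamma L\subset I$.
\end{proof}

\section{Energy reversal on the curve}\label{sec:reversal}

We begin with an inequality in which no curve appears.

\begin{lemma}\label{lem:reversal}
There is $b=b(n,\alpha)\in(0,1/2]$ with the following property. Let
$\tau$ be a unit vector and $\Pi$ the orthogonal projection onto
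$\tau^\perp$. Let $x\neq x'$, and let $\nu$ be a finite positive measure
carried by $\{y:|x-x'|\leq b|y-x|\}$. Then
\[
 |x-x'|\int\frac{d\nu(y)}{|y-x|^{s+1}}
 \leq C|\bfR\nu(x)-\bfR\nu(x')|
 +C|x-x'|\int\frac{|\Pi(y-x)|}{|y-x|^{s+2}}\,d\nu(y).
\]
\end{lemma}

\begin{proof}
For $w\neq0$ and $e=w/|w|$,
\[
 D\bfK(w)=|w|^{-s-1}\bigl(\mathrm{Id}-(s+1)\,e\otimes e\bigr).
\]
Put $B=\mathrm{Id}-(s+1)\,\tau\otimes\tau$. This matrix acts as $-s$ on
$\tau$ and as $1$ on $\tau^\perp$, so $|Bh|\geq\min\{1,s\}|h|$. For one
choice of sign, $|e\pm\tau|^2=2(1-|e\cdot\tau|)\leq2|\Pi e|^2$. Hence
$\|e\otimes e-\tau\otimes\tau\|\leq2|e\pm\tau|\leq3|\Pi e|$. The second
derivatives of $\bfK$ are $O(|w|^{-s-2})$, so for
$|h|\leq b|w|\leq|w|/2$ Taylor's formula gives
\[
 \Bigl|\bfK(w+h)-\bfK(w)-\frac{Bh}{|w|^{s+1}}\Bigr|
 \leq C_0b\,\frac{|h|}{|w|^{s+1}}
 +3(s+1)\frac{|h|\,|\Pi w|}{|w|^{s+2}},
\]
with $C_0=C_0(n,\alpha)$. Take $h=x-x'$ and $w=y-x$, and integrate in
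$d\nu(y)$. Since the vector $Bh$ does not depend on $y$, we obtain
\[
 \bigl(|Bh|-C_0b|h|\bigr)\int\frac{d\nu(y)}{|y-x|^{s+1}}
 \leq|\bfR\nu(x')-\bfR\nu(x)|
 +3(s+1)|h|\int\frac{|\Pi(y-x)|}{|y-x|^{s+2}}\,d\nu(y).
\]
It remains to choose $b$ with $C_0b\leq\frac12\min\{1,s\}$.
\end{proof}

Set
\begin{equation}\label{eq:gamma}
 \gamma=1+2\sqrt n/b.
\end{equation}
For every cube $J$ we then have
\begin{equation}\label{eq:separation}
 \ell(J)\leq\diam J\leq b|y-x|,
 \qquad x\in J,\quad y\notin\gamma J.
\end{equation}
For $x\in\R^n$, choose a point $x^*\in\Gamma$ nearest to $x$, and write
$d_\Gamma(x)=|x-x^*|$. The point $x^*$ is used only in pointwise
inequalities, so it need not be unique or depend measurably on $x$.

Fix a cube $I$. For a cube $J$ and $x\in J$, put
\[
 \nu_J=\one_{I\setminus\gamma J}\,\mu,
 \qquad
 F_J(x)=\ell(J)\int\frac{|\Pi_{x^*}(y-x)|}{|y-x|^{s+2}}\,d\nu_J(y).
\]
By \eqref{eq:separation}, Lemma~\ref{lem:reversal} applies to $\nu_J$,
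with $\tau$ the unit tangent at $x^*$. Since
$|y-x|\leq\sqrt n\,(\ell(J)+|y-c_J|)$, it gives
\begin{equation}\label{eq:pointwise}
 |x-x'|\,\frac{P^\alpha(J,\nu_J)}{\ell(J)}
 \leq C\bigl(|\bfR\nu_J(x)|+|\bfR\nu_J(x')|+F_J(x)\bigr),
 \qquad x,x'\in J.
\end{equation}
We now estimate $F_J$. The deviation of $\Gamma$ from its tangent lines
will be absorbed by
\[
 H=\sum_{k\in\mathbb Z}\theta_k\,\cM_k(\one_I\mu).
\]
Minkowski's inequality, \eqref{eq:annulus} and \eqref{eq:S} show that
\begin{equation}\label{eq:H}
 \int H^2\,d\lambda\leq C\Lambda^2\,\fA\,\mu(I).
\end{equation}

\subsection{Forward energy}
Here the point of evaluation lies on the curve, and $\mu$ is arbitrary.

\begin{lemma}\label{lem:forward}
There is a Borel function $G\geq0$ with
$\int G^2\,d\lambda\leq C\,\fA\,\mu(I)$ such that, for every cube $J$,
\[
 F_J(x)\leq C\bigl(G(x)+H(x)\bigr),\qquad x\in J\cap\Gamma.
\]
\end{lemma}

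\begin{proof}
Define
\[
 f_k=2^{-k}d_\Gamma\,\one_{I\cap\{d_\Gamma\leq2^k\}},
 \qquad
 G=\Bigl(\sum_{k\in\mathbb Z}\cM_k(f_k\mu)^2\Bigr)^{1/2}.
\]
Summing a geometric series gives $\sum_kf_k^2\leq\frac43\one_I$, so the
bound for $\int G^2\,d\lambda$ follows from \eqref{eq:annulus}.

Let $x\in J\cap\Gamma$, so that $x^*=x$. If $y\in I$ and
$|y-x|\leq2^k$, then $d_\Gamma(y)\leq2^k$ and $|y^*-x|\leq2^{k+1}$. By
\eqref{eq:theta},
\[
 |\Pi_x(y-x)|\leq|y-y^*|+|\Pi_x(y^*-x)|
 \leq2^k\bigl(f_k(y)+\theta_k\bigr).
\]
Split the integral defining $F_J(x)$ into the annuli
$2^{k-1}<|y-x|\leq2^k$. By \eqref{eq:separation}, only those with
$2^k\geq\ell(J)$ contribute. Therefore
\[
 F_J(x)\leq C\sum_{2^k\geq\ell(J)}\frac{\ell(J)}{2^k}
 \Bigl(\cM_k(f_k\mu)(x)+\theta_k\,\cM_k(\one_I\mu)(x)\Bigr).
\]
The first terms sum to at most $CG(x)$ by Cauchy--Schwarz in $k$, and the
second terms to at most $CH(x)$.
\end{proof}

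\subsection{Backward energy}
Here $\mu$ is supported on the curve, and the point of evaluation is
arbitrary.

\begin{lemma}\label{lem:backward}
If $\mu$ is supported on $\Gamma$, then, for every cube $J$,
\[
 F_J(x)\leq|\bfR\nu_J(x)|+CH(x),\qquad x\in J.
\]
\end{lemma}

\begin{proof}
Write $\Pi_{x^*}(y-x)=v+g(y)$, where
\[
 v=\Pi_{x^*}(x^*-x),\qquad g(y)=\Pi_{x^*}(y-x^*).
\]
If $y\in\Gamma$ and $|y-x|\leq2^k$, then $|x^*-x|\leq2^k$. Thus
$|y-x^*|\leq2^{k+1}$, and $|g(y)|\leq2^k\theta_k$ by \eqref{eq:theta}.
Summing over annuli gives
\[
 \int\frac{|g(y)|}{|y-x|^{s+1}}\,d\nu_J(y)\leq CH(x).
\]
The vector $v$ does not depend on $y$, so
\[
 |v|\int\frac{d\nu_J(y)}{|y-x|^{s+1}}
 =\Bigl|\Pi_{x^*}\bfR\nu_J(x)
   -\int\frac{g(y)}{|y-x|^{s+1}}\,d\nu_J(y)\Bigr|
 \leq|\bfR\nu_J(x)|+CH(x).
\]
By \eqref{eq:separation}, $F_J(x)$ is at most the sum of the left sides of
the last two displays.
\end{proof}

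Both energy conditions now follow from one computation.

\begin{proposition}\label{prop:energy}
Suppose that $\mu$ or $\lambda$ is supported on $\Gamma$. Let $I$ be a
cube, and let $\cJ$ be a countable family of cubes with
$\sum_{J\in\cJ}\one_{\gamma J}\leq\beta\one_I$. Then
\[
 \sum_{J\in\cJ}\Bigl(\frac{P^\alpha(J,\one_I\mu)}{\ell(J)}\Bigr)^2
 V(J,\lambda)
 \leq C\beta\Bigl(\fT(\mu,\lambda)^2+(1+\Lambda)^2\,\fA\Bigr)\mu(I).
\]
\end{proposition}

\begin{proof}
We may assume that $\cJ$ is finite and that $\lambda(J)>0$ for each
$J\in\cJ$. The hypothesis gives $\gamma J\subset I$ and
$\sum_J\mu(\gamma J)\leq\beta\mu(I)$. We treat the two parts of
$\one_I\mu=\nu_J+\one_{\gamma J}\mu$ separately.

Lemma~\ref{lem:forward} applies if $\lambda$ is supported on $\Gamma$,
and Lemma~\ref{lem:backward} applies if $\mu$ is. In either case,
$F_J\leq C(|\bfR\nu_J|+G+H)$ on $J\cap\supp\lambda$. Insert this in
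\eqref{eq:pointwise}, square, and integrate over $J\times J$ against
$d\lambda(x)\,d\lambda(x')/(2\lambda(J))$. The result is
\begin{equation}\label{eq:one-cube}
 \Bigl(\frac{P^\alpha(J,\nu_J)}{\ell(J)}\Bigr)^2V(J,\lambda)
 \leq C\int_J\bigl(|\bfR\nu_J|^2+G^2+H^2\bigr)\,d\lambda.
\end{equation}
The functions $G$ and $H$ do not depend on $J$. By
Lemma~\ref{lem:forward} and \eqref{eq:H},
\[
 \sum_J\int_J(G^2+H^2)\,d\lambda
 \leq C\beta(1+\Lambda)^2\,\fA\,\mu(I).
\]
Choose $\delta<\min_J\ell(J)$ and $R>\diam I$. By \eqref{eq:separation},
the truncation has no effect on $J\times(I\setminus\gamma J)$, so
$\bfR\nu_J=\bfR_{\delta,R}(\one_I\mu)-\bfR_{\delta,R}(\one_{\gamma J}\mu)$
on $J$. Testing on $I$ and on the cubes $\gamma J$ gives
\begin{align*}
 \sum_J\int_J|\bfR\nu_J|^2\,d\lambda
 &\leq2\beta\int_I|\bfR_{\delta,R}(\one_I\mu)|^2\,d\lambda
 +2\sum_J\int_{\gamma J}|\bfR_{\delta,R}(\one_{\gamma J}\mu)|^2\,d\lambda\\
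 &\leq4\beta\,\fT(\mu,\lambda)^2\mu(I).
\end{align*}
Thus the sum of \eqref{eq:one-cube} over $J$ has the required bound.

For the other part,
$P^\alpha(J,\one_{\gamma J}\mu)\leq\ell(J)^{-s}\mu(\gamma J)$. For every
$p\in\gamma J$,
\[
 V(J,\lambda)\leq\int_J|x-p|^2\,d\lambda(x)
 \leq C\ell(J)^2\lambda(\gamma J\setminus\{p\}).
\]
Taking the infimum over $p$ gives
$V(J,\lambda)\leq C\ell(J)^2\lambda(\gamma J,\fP)$. Hence
\[
 \sum_J\Bigl(\frac{P^\alpha(J,\one_{\gamma J}\mu)}{\ell(J)}\Bigr)^2
 V(J,\lambda)
 \leq C\sum_J\frac{\mu(\gamma J)\,\lambda(\gamma J,\fP)}
 {\ell(\gamma J)^{2s}}\,\mu(\gamma J)
 \leq C\beta\,\fA\,\mu(I).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: sufficiency.}
By Lemma~\ref{lem:overlap}, Proposition~\ref{prop:energy} applies with
$\beta=C$ to every family in \eqref{eq:energy}. It applies to both
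orderings of the measures, whichever of them is supported on $\Gamma$.
Therefore
\[
 \cE(\sigma,\omega)+\cE(\omega,\sigma)
 \leq C\Bigl((1+\Lambda)\sqrt{\fA}
 +\fT(\sigma,\omega)+\fT(\omega,\sigma)\Bigr).
\]
Theorem~\ref{thm:SSU} now gives \eqref{eq:upper}, and $\Lambda<\infty$ by
Lemma~\ref{lem:flat}.

\medskip
\noindent\emph{Step 2: necessity.}
This direction holds for all measures and is known
\cite[Theorem~5(2)]{CurvePaper}. Here is a short proof. Each component of
the truncated kernel is odd, so duality gives
\begin{equation}\label{eq:both}
 \|\bfR_{\delta,R}(f\mu)\|_{L^2(\lambda)}
 \leq\sqrt n\,\fN\,\|f\|_{L^2(\mu)}
\end{equation}
for both orderings. In particular, $\fT(\mu,\lambda)\leq\sqrt n\,\fN$.

Let $Q$ be a cube and $|y-c_Q|\geq\diam Q$, and put $u=c_Q-y$. For
$x\in Q$ we have $|x-c_Q|\leq|u|/2$, so $(x-y)\cdot u\geq|u|^2/2$ and
$|u|/2\leq|x-y|\leq3|u|/2$. Taking the scalar product with $u/|u|$ gives
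\[
 |\bfR(\one_Q\lambda)(y)|\geq c\,\lambda(Q)\,|y-c_Q|^{-s}.
\]
Apply \eqref{eq:both} to $f=\one_Q$ with the measures exchanged. Fix
$\delta<\ell(Q)/2$ and let $R\to\infty$. Fatou's lemma yields
$S(\mu,\lambda)\leq C\fN^2$, and Lemma~\ref{lem:A2} gives
$\fA\leq C\fN^2$. This proves \eqref{eq:lower}.

\medskip
\noindent\emph{Step 3: rotated cubes.}
Allowing rotated cubes can only increase the right side of
\eqref{eq:upper}. For orthogonal $U$ we have $\bfK(Uw)=U\bfK(w)$, and the
truncations are radial. Hence $\fN$ is unchanged when both measures are
pushed forward by $U$. Applying Step~2 to all these pairs proves
\eqref{eq:lower} for rotated cubes.
\end{proof}

\begin{remark}
Lemma~\ref{lem:A2} and \eqref{eq:S} show that
$\fA\approx\cA_2^\alpha(\sigma,\omega)+\cA_2^\alpha(\omega,\sigma)$ for
every pair of measures. The punctured conditions may therefore be dropped
from Theorem~\ref{thm:main}. The criterion then has the same form as
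Hyt\"onen's for the Hilbert transform \cite{Hytonen}: two Muckenhoupt
conditions with holes and two testing conditions.
\end{remark}

\end{document}
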